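\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MK}{\mathsf{MK}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\BCFA}{\mathsf{BCFA}}
\newcommand{\PR}{\mathsf{PR}}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\STP}{\mathsf{STP}}
\newcommand{\BD}{\mathsf{BD}}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\Scond}{S\textsf{-cond}}
\newcommand{\bB}{\mathsf{B}}
\newcommand{\bC}{\mathsf{C}}
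\newcommand{\bD}{\mathsf{D}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\range}{range}

\title{Bounded category forcing axioms without large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an iterable class of stationary set preserving forcings has densely many rigid algebras as soon as it can always add an $\omega$-sequence of ordinals. Hence the classes of $\rho$-proper and of $\rho$-semiproper forcings, with or without the requirements of preserving Suslin trees and of being ${}^\omega\omega$-bounding, are all absolutely well-behaved. This answers a question of Asper\'o and Viale and removes the measurable cardinals from their theorem. We also drop the supercompact cardinal from their incompatibility theorem: with the possible exception of countably many pairs, the bounded category forcing axioms of two of these classes hold together only if the classes are equal. Equality does occur. For $\rho\geq\omega^\omega$, $\rho$-semiproperness coincides with $\rho$-properness if $0^\sharp$ does not exist, and also below the measurable cardinal of $L[U]$. On the other hand, one measurable cardinal makes all the axioms pairwise incompatible.
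\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The bounded forcing axiom for a class $\Gamma$ says that $H_{\omega_2}$ already satisfies every $\Sigma_1$ statement which a member of $\Gamma$ can force. Building on \cite{Viale}, Asper\'o and Viale \cite{AV} strengthened it to the \emph{bounded category forcing axiom} $\BCFA(\Gamma)$. Here $\Gamma$ is itself used as a class forcing, and $H_{\omega_2}$ has to be fully elementary in the resulting extension. If $\Gamma$ is \emph{absolutely well-behaved}, this axiom can be forced over any model of Morse--Kelley set theory ($\MK$) in which $\Ord$ is Mahlo. It then fixes the theory of $H_{\omega_2}$ under those forcings in $\Gamma$ which preserve it.

Being well-behaved amounts to a list of familiar closure properties together with one further demand, the density of \emph{rigid} algebras. In \cite[Theorem 5.20]{AV} this demand is verified for $\aleph_1$-many classes by means of four coding posets.\footnote{Numbered references to \cite{AV} follow the first arXiv version.} For the classes of semiproper forcings that theorem assumes a proper class of measurable cardinals, and six families of classes of proper forcings are left open \cite[Question 5.23]{AV}. The resulting axioms are then shown to be pairwise incompatible, given a supercompact cardinal $\delta$ with $V_\delta\prec V$ \cite[Theorem 5.21]{AV}. The two parts of the present paper improve these two theorems.

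In the first part we prove that the density of rigid algebras is automatic for every class of stationary set preserving forcings which has the closure properties and can always add a new $\omega$-sequence of ordinals. The reason is that collapsing a large enough cardinal to $\omega_1$ leaves a permanent record of the $\omega$-sequences which existed at that moment. One bit of information can therefore be stored by performing two collapses and either adding or not adding a sequence between them. This eliminates the measurable cardinals, and gives a positive answer to \cite[Question 5.23]{AV} for all six families and all $\rho$.

In the second part we ask whether the incompatibility theorem also holds without large cardinals. It does, except for \emph{twins}: pairs of classes whose definitions differ only in having `$\rho$-proper' in place of `$\rho$-semiproper'. For twins with $\rho\geq\omega^\omega$ we obtain a complete answer, in terms of a principle $\Max_\rho$ which denies a strong form of Chang's Conjecture. If $\Max_\rho$ fails, the two axioms are incompatible. If it holds, the two definitions pick out the same forcings and the two axioms are equivalent. A measurable cardinal refutes $\Max_\rho$, while $\Max_\rho$ holds below the measurable cardinal of $L[U]$. So the incompatibility theorem does need a large cardinal, and one measurable cardinal is the right hypothesis.

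For the countably many twins with $\rho<\omega^\omega$ our answer is not complete. We prove their incompatibility when $\Max_\rho$ fails, and also when $V=L[A]$ for a set $A$. The latter shows that the threshold $\omega^\omega$ is exact. We do not know whether these twins are always incompatible.

\subsection{Relation to earlier work}

Coding by the position of a countable set inside a large cardinal goes back to Gitik \cite{Gitik} and Veli\v{c}kovi\'c \cite{Vel}. Such codings are used in \cite{Vel,CV} to show that an inner model contains all subsets of $\omega_1$. Lemma \ref{coding} below combines Veli\v{c}kovi\'c's game with Shelah's club guessing. The passage from freezing to rigidity comes from \cite{Viale,AV}.

Our incompatibility proofs use $\BCFA(\Gamma)$ mostly as a resurrection axiom, in the sense of \cite{HJ,AuV}. Suslin trees, the dominating number, club guessing and canonical functions all serve to separate the axioms in \cite{AV}, where it is already remarked that less than a supercompact cardinal suffices for some pairs. The use of club guessing against the hierarchy of $\rho$-proper forcings comes from \cite{PIF,AFMS}, and our argument for the preservation of Suslin trees is the one of \cite{MY,AV}.

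Shelah \cite[\S2]{Sh04} constructs in $\ZFC$ a semiproper forcing which is not proper, and the stationary set in Subsection \ref{small} is in the spirit of that example. The observation that a semigeneric condition must be generic for a model without suitable extensions underlies Cox's proof \cite{Cox} that certain semiproper forcings imply the Strong Chang's Conjecture. We apply it to chains of models.

\section{Definitions and main results}

We work in $\MK$, although classes are really needed only for $\BCFA$. Posets are identified with their Boolean completions, and generic filters over $V$ are used in the customary way.

\subsection{Well-behaved classes}

Let $\Gamma$ be a definable class of complete Boolean algebras. A \emph{$\Gamma$-extension} of a model is a generic extension, possibly trivial, by a member of $\Gamma$ as defined in that model. A complete homomorphism $i:\bB\to\bC$ is \emph{$\Gamma$-correct} if, whenever $H$ is generic for $\bC$ and $G=i^{-1}[H]$, the quotient $\bC/i[G]$ belongs to $\Gamma^{V[G]}$. We write $\bC\leq_\Gamma\bB$ if there is such an $i$. An algebra $\bB\in\Gamma$ is \emph{$\Gamma$-rigid} if there is at most one $\Gamma$-correct homomorphism from $\bB$ to any given algebra.

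We only need \cite[Definition 3.11]{AV} in the case $\lambda_\Gamma=\omega_1$.

\begin{definition}
$\Gamma$ is \emph{well-behaved} if the following hold.
\begin{enumerate}
\item[(W1)] The largest cardinal preserved by all members of $\Gamma$ is $\omega_1$.
\item[(W2)] $\Gamma$ is closed under isomorphisms, two-step iterations, lottery sums, restrictions and complete subalgebras.
\item[(W3)] In every $\Gamma$-extension, $\Gamma$ is iterable by a definable strategy.
\item[(W4)] $\Gamma$ contains all $\sigma$-closed forcings.
\item[(W5)] Membership in $\Gamma$ is absolute between $V$ and $V_\delta$ for every inaccessible $\delta$ above the parameter of the definition.
\item[(W6)] The $\Gamma$-rigid algebras are dense in $(\Gamma,\leq_\Gamma)$.
\end{enumerate}
It is \emph{absolutely well-behaved} if (W1)--(W6) hold in every $\Gamma$-extension. We call it \emph{admissible} if (W1)--(W5) hold in every $\Gamma$-extension.
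\end{definition}

Iterability \cite[Definition 3.2]{AV} refers to a game of length $\Ord$. Two players build a commuting system of injective $\Gamma$-correct homomorphisms, starting from the trivial algebra. Player I moves at odd stages. Player II moves at even stages, including limits, and must take direct limits at stages of cofinality $\omega_1$. All we use is that II has a strategy with which she can always move.

\begin{definition}[\cite{AV}]
$\BCFA(\Gamma)$ is the conjunction of the following statements.
\begin{enumerate}
\item $H_{\omega_2}^V\prec V[K]$ for every generic filter $K$ on $(\Gamma,\leq_\Gamma)$.
\item For densely many $\bC\in\Gamma$, whenever $K$ is generic and $\bC\in K$, there is in $V[K]$ a $V$-generic $H\subseteq\bC$ with $H_{\omega_2}^{V[H]}\prec V[K]$.
\end{enumerate}
\end{definition}

If $\Ord$ is Mahlo and $\Gamma$ is absolutely well-behaved, then some member of $\Gamma$ forces $\BCFA(\Gamma)$ \cite[Corollary 3.15]{AV}.

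\subsection{Forcing classes}

The letters $\chi,\chi'$ denote regular uncountable cardinals, and $0$ is not a limit ordinal. A \emph{chain in $H_\chi$ of length $\eta<\omega_1$} is a sequence $(N_i)_{i\leq\eta}$ of countable elementary submodels of $H_\chi$, continuous at limits, with $(N_j)_{j\leq i}\in N_{i+1}$ for $i<\eta$.

A poset $P$ is \emph{$\rho$-proper} if, for all large $\chi$, every chain of length $\rho$ in $H_\chi$ with $P\in N_0$, and every $p\in P\cap N_0$, some $q\leq p$ is $(N_i,P)$-generic for all $i$. It is \emph{$\rho$-semiproper} if the same holds with $q$ only \emph{semigeneric}, that is, forcing $N_i[\dot G]\cap\omega_1=N_i\cap\omega_1$. As usual, it suffices to check this for one large $\chi$ and for chains whose first model contains a fixed parameter. A condition is \emph{totally generic} for $N$ if it extends a member of $D\cap N$ for every dense $D\in N$.

An \emph{index} is an indecomposable ordinal $\rho$ with $1\leq\rho\leq\omega_1$. For countable $\rho$, the classes just defined are denoted by $\rho$-$\PR$ and $\rho$-$\SP$. For $\rho=\omega_1$ these symbols denote the intersections over all countable indices, which are called ${<}\omega_1$-$\PR$ and ${<}\omega_1$-$\SP$ in \cite{AV}. Let $\Omega$ be the class of all forcings, $\STP$ the class of those preserving all Suslin trees, and $\BD$ the class of ${}^\omega\omega$-bounding ones.

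\begin{definition}
The \emph{standard classes} are
\[
(\rho\text{-}\PR)\cap\mathsf X\qquad\text{and}\qquad(\rho\text{-}\SP)\cap\mathsf X,
\]
where $\rho$ is an index and $\mathsf X$ is one of $\Omega$, $\STP$, $\BD$, $\STP\cap\BD$. The two classes displayed are \emph{twins of index $\rho$}. Standard classes are \emph{distinct} if they are given by different entries of this list.
\end{definition}

Every class in Theorem 5.20 or Question 5.23 of \cite{AV} is standard, apart from the class $\Scond$ of forcings with Shelah's $S$-condition. About $\Scond$ we only use that it contains the $\sigma$-closed forcings and that its members add no reals under $\CH$ \cite[Lemma 5.16, Fact 5.19]{AV}.

\subsection{Maximal chains}

Write $M\sqsubseteq N$ if $M\subseteq N$ and $M\cap\omega_1=N\cap\omega_1$. Let $\theta\geq\omega_1$ be a cardinal and $\theta\in N\prec H_\chi$. For finite $s\subseteq\theta$,
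\[
N[s]=\{F(s):F\in N,\ \dom(F)=[\theta]^{<\omega}\}
\]
is the least elementary submodel of $H_\chi$ including $N\cup s$. For arbitrary $B\subseteq\theta$ let $N[B]$ be the union of the $N[s]$ for finite $s\subseteq B$.

\begin{definition}
Let $\cN=(N_i)_{i\leq\eta}$ be a chain with $\theta\in N_0$. A set $B\subseteq\theta$ is \emph{addable} to $\cN$ if, for every finite $s\subseteq B$, we have $N_i\sqsubseteq N_i[s]$ for all $i\leq\eta$ in some neighbourhood of $\eta$. The chain is \emph{$\theta$-maximal} if there is no $\beta\in\theta\setminus N_\eta$ such that $\{\beta\}$ is addable.
\end{definition}

Neighbourhoods refer to the order topology, so if $\eta$ is not a limit only $N_\eta$ matters. Models are regarded as chains of length $0$. Note that $N\sqsubseteq N[\{\beta\}]$ holds exactly when $F(\beta)\in N$ for all $F:\theta\to\omega_1$ in $N$. Thus maximality depends only on the sets $N_i\cap H_{\theta^+}$.

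\begin{definition}
Let $\rho$ be an index. A countable ordinal $\eta$ is \emph{$\rho$-short} if $\eta\cdot\rho\leq\rho$. The principle $\Max_\rho$ says that for every cardinal $\theta\geq\omega_1$ there is a $\rho$-short $\eta$ with the following property: for all $\chi>\theta$ and $x\in H_\chi$ there is a $\theta$-maximal chain of length $\eta$ in $H_\chi$ with $x\in N_0$.
\end{definition}

If $\rho<\omega^\omega$, all $\rho$-short ordinals are finite. If $\rho=\omega_1$, every countable ordinal is $\rho$-short.

\subsection{The main results}

\begin{theorem}\label{criterion}
Let $\Gamma$ be admissible. Suppose that, in every $\Gamma$-extension, all members of $\Gamma$ preserve stationary subsets of $\omega_1$ and some member of $\Gamma$ adds an $\omega$-sequence of ordinals. Then $\Gamma$ is absolutely well-behaved.
\end{theorem}

\begin{theorem}\label{standard}
Every standard class is absolutely well-behaved, with $\lambda_\Gamma=\omega_1$.
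\end{theorem}

\begin{theorem}\label{nontwins}
Let $\Gamma$ be a standard class. Let $\Gamma'$ be either $\Scond$ or a standard class distinct from $\Gamma$ and from its twin. Then $\BCFA(\Gamma)$ and $\BCFA(\Gamma')$ do not both hold.
\end{theorem}

\begin{theorem}\label{twins}
Let $\Gamma=(\rho\text{-}\PR)\cap\mathsf X$ and $\Gamma'=(\rho\text{-}\SP)\cap\mathsf X$ be twins.
\begin{enumerate}
\item If $\Max_\rho$ fails, then $\BCFA(\Gamma)$ and $\BCFA(\Gamma')$ do not both hold.
\item If $\Max_\rho$ holds and $\rho\geq\omega^\omega$, then $\Max_\rho$ and $\rho\text{-}\PR=\rho\text{-}\SP$ hold in every $\rho$-semiproper extension. In particular $\BCFA(\Gamma)$ is equivalent to $\BCFA(\Gamma')$.
\item If $\rho<\omega^\omega$ and $V=L[A]$ for a set $A$, then $\BCFA(\Gamma)$ and $\BCFA(\Gamma')$ do not both hold.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{strength}
Let $\rho$ be an index.
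\begin{enumerate}
\item If there is a measurable cardinal, then $\Max_\rho$ fails.
\item If $0^\sharp$ does not exist, then $\Max_\rho$ holds.
\item If $V=L[U]$ for a normal measure $U$ on $\kappa$, then $V_\kappa\models\Max_\rho$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{summary}
\mbox{}
\begin{enumerate}
\item If the axioms of two standard classes both hold, then the classes have the same members, unless they are twins of index less than $\omega^\omega$.
\item If there is a measurable cardinal, the axioms of the standard classes and of $\Scond$ are pairwise incompatible.
\item Suppose that $V=L$ and $\kappa$ is Mahlo, or that $V=L[U]$ and $\kappa$ is measurable. For any twins $\Gamma,\Gamma'$ of index at least $\omega^\omega$, some poset of size less than $\kappa$ forces
\[
(V_\kappa,V_{\kappa+1})\models\MK+\BCFA(\Gamma)+\BCFA(\Gamma').
\]
\end{enumerate}
\end{corollary}

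\begin{proof}
Items (1) and (2) follow from Theorems \ref{nontwins}--\ref{strength}. In (3), the structure $(V_\kappa,V_{\kappa+1})$ satisfies $\MK$, $\Max_\rho$ and `$\Ord$ is Mahlo'. By Theorem \ref{standard} and \cite[Corollary 3.15]{AV} we can force $\BCFA(\Gamma)$ over it with a member of $\Gamma$. Now apply Theorem \ref{twins}(2).
\end{proof}

In the second case of (3), $\kappa$ is still measurable in the extension. So the hypothesis of (2) cannot be replaced by any assumption which provably holds in $(V_\kappa,V_{\kappa+1})$ whenever $\kappa$ is measurable.

\begin{question}
Does $\MK$ prove that the axioms of twins of index less than $\omega^\omega$ are incompatible? In particular, does it refute $\BCFA(1\text{-}\PR)+\BCFA(1\text{-}\SP)$?
\end{question}

\section{Absolutely well-behaved classes}

\subsection{What a collapse remembers}

Let $P$ be a forcing which preserves $\omega_1$. Put $\lambda=|P|+\aleph_1$, $\kappa=\lambda^+$, and
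\[
P^\dagger=P*\dot{\Coll}(\omega_1,\kappa),
\]
with the collapse computed in $V^P$. Fix the following objects in $V$.
\begin{itemize}
\item Disjoint stationary sets $T_\nu\subseteq\kappa$, for $\nu<\lambda$, consisting of ordinals of cofinality $\omega_1$.
\item For each $\gamma<\kappa$ of cofinality $\omega$, an increasing sequence $(\gamma_n)_{n<\omega}$ cofinal in $\gamma$, such that every club of $\kappa$ contains all terms of one of these sequences. Such a system exists on every regular $\kappa\geq\omega_2$ \cite[Chapter III, \S2]{CA}.
\end{itemize}
A countable $X\subseteq\kappa$ \emph{codes} $y:\omega\to\lambda$ if $\gamma=\sup X$ has cofinality $\omega$ in $V$ and $\min(X\setminus\gamma_n)\in T_{y(n)}$ for all $n$. A set $X$ codes at most one sequence, and this sequence lies in every extension of $V$ containing $X$.

\begin{lemma}\label{coding}
Let $G\subseteq P$ be generic. In $V[G]$, for every $y:\omega\to\lambda$, the sets which code $y$ form a stationary subset of $[\kappa]^{\aleph_0}$.
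\end{lemma}

\begin{proof}
Work in $V[G]$. The cardinal $\kappa$ is regular, and each of its clubs contains a club from $V$. Hence the $T_\nu$ are still stationary and the fixed sequences still guess clubs.

Let $F:[\kappa]^{<\omega}\to\kappa$, and consider the following game of length $\omega$ on $\kappa$. In round $n$, II plays $\beta_n$, then I plays $\xi_n$, and then II plays $\alpha_n\in T_{y(n)}$ with $\alpha_n\geq\beta_n,\xi_n$. Player II wins if the closure $X$ of $\{\alpha_n:n<\omega\}$ under $F$ misses every interval $[\beta_n,\alpha_n)$. The game is closed for II, so it is determined.

No strategy for I is winning. Indeed, choose increasing ordinals $\alpha_n\in T_{y(n)}$ closed under the strategy, and let $X$ be the closure of $\{\alpha_n:n<\omega\}$ under $F$. As $\alpha_n$ has cofinality $\omega_1$, the ordinal $\beta_n=\sup(X\cap\alpha_n)+1$ is less than $\alpha_n$. If II plays these ordinals, the strategy answers with $\xi_n<\alpha_n$, and II wins.

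So II has a winning strategy. Take $\gamma$ such that all $\gamma_n$ are closed under this strategy and under $F$, and let I play $\xi_n=\gamma_n$. By induction,
\[
\beta_n<\gamma_n\leq\alpha_n<\gamma_{n+1}.
\]
The resulting set $X$ is closed under $F$, has supremum $\gamma$, and satisfies $\min(X\setminus\gamma_n)=\alpha_n$ for all $n$. So it codes $y$.
\end{proof}

\begin{proposition}\label{remember}
Let $W$ be a generic extension of $V$ with the same $\omega_1$, containing $V$-generic filters $G_0*H_0$ and $G_1*H_1$ on $P^\dagger$. Suppose that, for $e=0,1$, the stationary subsets of $\omega_1$ of $V[G_e*H_e]$ are stationary in $W$. Then $V[G_0]$ and $V[G_1]$ have the same $\omega$-sequences of ordinals.
\end{proposition}

\begin{proof}
In $V[G_e*H_e]$ write $\kappa$ as the union of a continuous increasing sequence $(X^e_\alpha)_{\alpha<\omega_1}$ of countable sets. The collapse is $\sigma$-closed, so each $X^e_\alpha$ belongs to $V[G_e]$.

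Let $y:\omega\to\lambda$ be in $V[G_0]$. By Lemma \ref{coding} and the properness of the collapse, the set $\{\alpha:X^0_\alpha\text{ codes }y\}$ is stationary in $V[G_0*H_0]$, and hence in $W$. In $W$ we have $X^0_\alpha=X^1_\alpha$ for club many $\alpha$. So some $X^1_\alpha$ codes $y$, and $y\in V[G_1]$.

Since $|P|\leq\lambda$, every $\omega$-sequence of ordinals in $V[G_0]$ has the form $h\circ y$ with $y$ as above and $h:\lambda\to\Ord$ in $V$. It therefore lies in $V[G_1]$. The other inclusion is symmetric.
\end{proof}

\subsection{One freezing poset}

\begin{lemma}\label{freeze}
Let $\Gamma$ be as in Theorem \ref{criterion}, and let $b\in\bB\in\Gamma$. There is an injective $\Gamma$-correct $k:\bB\to\bC$ such that $i_0(k(b))=i_1(k(b))$ for all $\Gamma$-correct $i_0,i_1:\bC\to\bD$.
\end{lemma}

\begin{proof}
Let $\dot R$ be a $\bB^\dagger$-name for a member of $\Gamma$ chosen as follows. If $b$ is not in the generic filter, $\dot R$ is trivial. If it is, every condition of $\dot R$ forces that there is a new $\omega$-sequence of ordinals. This is possible because $\Gamma$ is closed under restrictions. Let $\bC=(\bB^\dagger*\dot R)^\dagger$, and let $k$ be the inclusion. It is $\Gamma$-correct by (W2) and (W4).

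Suppose that $i_0(k(b))\neq i_1(k(b))$. By symmetry we may take a generic $K\subseteq\bD$ such that, writing
\[
i_e^{-1}[K]=G_e*H_e*g_e*H'_e,
\]
we have $b\in G_0$ and $b\notin G_1$. As $i_e$ is $\Gamma$-correct, $V[K]$ preserves the stationary subsets of $\omega_1$ of $V[G_e*H_e*g_e*H'_e]$. It therefore also preserves those of $V[G_e*H_e]$.

Now consider the four models
\[
V[G_0],\qquad V[G_1],\qquad V[G_1*H_1*g_1],\qquad V[G_0*H_0*g_0].
\]
The first two have the same $\omega$-sequences of ordinals, by Proposition \ref{remember} for $\bB$. So do the middle two, because $g_1$ is trivial. So do the last two, by Proposition \ref{remember} for $\bB^\dagger*\dot R$. But $g_0$ adds a new sequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The hypotheses pass to $\Gamma$-extensions, so it suffices to prove (W6) in $V$. Given $\bB\in\Gamma$, play the iteration game with II following her strategy. Player I begins with $\bB$ and then moves in $\omega_1$ consecutive blocks. If a block starts at the algebra $\bB_\alpha$, he uses his moves in that block to apply Lemma \ref{freeze} to the image of each element of $\bB_\alpha$ in turn.

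The stage reached after all the blocks has cofinality $\omega_1$, so the algebra $\bC\leq_\Gamma\bB$ played there is the direct limit. Let $i_0,i_1:\bC\to\bD$ be $\Gamma$-correct. Their compositions with the maps of the system are $\Gamma$-correct. Hence $i_0$ and $i_1$ agree on the images of all earlier algebras. The union of these images is dense in $\bC$ and the homomorphisms are complete, so $i_0=i_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{standard}]
We take the admissibility of the standard classes from \cite{AV}. Clauses (W2), (W4) and (W5) are given, for every index, by Facts 5.4, 5.6, 5.9, 5.11 and 5.15 there, and (W1) is clear. Clause (W3) follows from the theorems of Shelah and Miyamoto collected in \cite[\S5.3.2]{AV}. These say that countable support iterations preserve $\rho$-properness, and revised countable support iterations preserve $\rho$-semiproperness, alone or together with membership in $\STP$ or $\BD$.\footnote{The theorem on bounding semiproper forcings is quoted there under $\CH$, which player II can force at her first opportunity.} None of this involves large cardinals, which enter \cite[\S5.3.3]{AV} only in the proof of (W6).

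Semiproper forcings preserve stationary subsets of $\omega_1$. Random forcing adds a real. It is bounding and $\sigma$-linked, so it belongs to every standard class. Thus Theorem \ref{criterion} applies.
\end{proof}

\begin{remark}
The hypothesis on $\omega$-sequences cannot be omitted from Theorem \ref{criterion}. The strategically $\sigma$-closed forcings form an admissible class, iterated with countable supports. Any two of them have their product as a common lower bound. Applying this to $\bB\restriction b$ and $\bB\restriction\neg b$ shows that only the trivial algebra is rigid.
\end{remark}

\section{Pairwise incompatibility}

\subsection{Resurrection}

\begin{lemma}\label{res}
Assume $\BCFA(\Gamma)$ and let $\bB\in\Gamma$. There are a generic $K$ on $(\Gamma,\leq_\Gamma)$, a $V$-generic $G\subseteq\bB$, and a $\Gamma$-extension $W\subseteq V[K]$ of $V[G]$ such that
\[
H_{\omega_2}^V\prec H_{\omega_2}^W\prec V[K].
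\]
Consequently, if $a\in H_{\omega_2}$ and $\bB$ forces that $H_{\omega_2}\models\varphi(a)$ in every further $\Gamma$-extension, then $H_{\omega_2}\models\varphi(a)$. This applies in particular to every $\Sigma_1$ statement which $\bB$ forces to hold in $H_{\omega_2}$.
\end{lemma}

\begin{proof}
Take a $\Gamma$-correct $i:\bB\to\bC$ with $\bC$ as in the second clause of $\BCFA(\Gamma)$, and take $K$ and $H$ as in that clause. Let $W=V[H]$ and $G=i^{-1}[H]$. Then $H_{\omega_2}^V\subseteq H_{\omega_2}^W$, and both are elementary in $V[K]$.
\end{proof}

\subsection{Ladder systems}

From now on $Z$ is a set including $\omega_1$. Discarding a nonstationary set, we let $[Z]^{\aleph_0}$ consist of the countable $X\subseteq Z$ for which $\delta(X)=X\cap\omega_1$ is an ordinal. For $S\subseteq[Z]^{\aleph_0}$ let $\delta[S]=\{\delta(X):X\in S\}$. If $f:\omega_1\to\omega_1$ and $\alpha\subseteq Z$ is an uncountable ordinal, let
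\[
S_{f,\alpha}=\{X\in S:\ot(X\cap\alpha)=f(\delta(X))\}.
\]

For a countably infinite index $\sigma$, a \emph{$\sigma$-ladder system} $\vec C$ assigns to some of the ordinals $\delta<\omega_1$ a cofinal set $C_\delta\subseteq\delta$ of order type $\sigma$. The \emph{$1$-ladder system} is given by $C_\delta=\{\delta\}$ for all $\delta$. We say that $\vec C$ \emph{guesses along $S$} if for every club $E\subseteq[Z]^{\aleph_0}$ some $C_\delta$ is included in $\delta[E\cap S]$. For $\sigma=1$ this says that $S$ is stationary. If $Z\in H_{\omega_2}$, it suffices to consider clubs in $H_{\omega_2}$.

\begin{lemma}\label{add}
Let $\sigma$ be a countable index. There is a countably closed forcing $\mathbb A_\sigma$ which adds $f:\omega_1\to\omega_1$ and a $\sigma$-ladder system $\vec C$ with the following properties.
\begin{enumerate}
\item If $S\subseteq[Z]^{\aleph_0}$ is stationary in $V$ and $\alpha\subseteq Z$ is an uncountable ordinal, then $\vec C$ guesses along $S_{f,\alpha}$ in every $\sigma$-proper extension of $V^{\mathbb A_\sigma}$.
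\item $\vec C$ guesses along $[\omega_1]^{\aleph_0}$ in every $\sigma$-semiproper extension of $V^{\mathbb A_\sigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
First add $f$ by countable initial segments. Then $S_{f,\alpha}$ is stationary. Indeed, given a countable $N\prec H_\chi$ with $N\cap Z\in S$, any condition in $N$ has a totally generic extension with domain $\delta(N)$, which we can extend by $f(\delta(N))=\ot(N\cap\alpha)$. This settles the case $\sigma=1$.

For infinite $\sigma$, work in $V[f]$ and add $\vec C$ by countable initial segments. Let $\dot Q$ name a $\sigma$-proper poset. Let $(p,\dot q)$ be a condition of the two-step iteration and $\dot E$ a name for a club. Take a chain $(N_i)_{i\leq\sigma}$ such that $N_{i+1}\cap Z\in S_{f,\alpha}$ for all $i<\sigma$, and such that $N_0$ contains these objects and a well-ordering of the forcing which adds $\vec C$.

Define a descending sequence $(p_i)_{i\leq\sigma}$ below $p$, with $p_i$ of length $\delta(N_i)$ and totally generic for $N_i$. Take unions at limits and the least possible condition elsewhere. This ensures $p_i\in N_{i+1}$, so the recursion continues. Extend $p_\sigma$ by
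\[
C_{\delta(N_\sigma)}=\{\delta(N_{i+1}):i<\sigma\}.
\]
If a generic $g$ contains this condition, then $(N_i[g])_{i\leq\sigma}$ is a chain and $N_i[g]\cap Z=N_i\cap Z$. An extension of $\dot q^g$ which is generic for this chain forces $N_i\cap Z\in\dot E$ for all $i$. This proves (1). When $Z=\omega_1$ a semigeneric condition suffices, which proves (2).
\end{proof}

Next we describe a forcing which destroys guessing. Fix a $\sigma$-ladder system $\vec C$ and $S\subseteq[Z]^{\aleph_0}$. If $\sigma=1$, assume that the complement of $S$ is cofinal. A condition in $P(\vec C,S)$ is a continuous increasing sequence $p=(X_\xi)_{\xi\leq\zeta}$ in $[Z]^{\aleph_0}$, with $\zeta<\omega_1$, such that the ordinals $\delta(X_\xi)$ are strictly increasing and
\[
S(p)=\delta[\range(p)\cap S]
\]
includes no $C_\delta$. The order is end-extension, and we put $\delta(p)=\delta(X_\zeta)$. Every condition can be extended by a single entry covering a given countable subset of $Z$. For infinite $\sigma$ this is because ladders have no last element.

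Call a chain $(N_i)_{i\leq\eta}$ \emph{safe} if $Z,S,\vec C\in N_0$ and the set
\[
Y=\{\delta(N_i):i\leq\eta,\ N_i\cap Z\in S\}
\]
includes no nonempty final segment of any $C_\delta$.

\begin{lemma}\label{kill}
Let $P=P(\vec C,S)$ and let $\chi$ be large.
\begin{enumerate}
\item If $(N_i)_{i\leq\eta}$ is a safe chain in $H_\chi$, every $p\in P\cap N_0$ has an extension which is totally generic for all $N_i$.
\item Suppose that every element of $H_\chi$ belongs to a safe countable $N\prec H_\chi$. Then $P$ adds no $\omega$-sequences of ordinals and preserves Suslin trees. It adds a club of $[Z]^{\aleph_0}$ of size $\aleph_1$ which witnesses, in every further extension preserving $\omega_1$, that $\vec C$ does not guess along $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We prove a stronger statement by induction on $\eta$. Given a finite $e\subseteq\omega_1\setminus(Y\cup S(p))$, the extension $q$ can be chosen with last entry $N_\eta\cap Z$ and with $S(q)\cap e=\emptyset$.

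Let $N=N_\eta$ and $\delta=\delta(N)$. If $C_\delta$ is defined, safety provides a point of $C_\delta\setminus Y$ above $\delta(p)$. Add this point to $e$. It now suffices to find a descending sequence $(q_n)_{n<\omega}$ in $P\cap N$ below $p$ which meets every dense open set in $N$ and satisfies $S(q_n)\cap e=\emptyset$. Indeed, let $q$ be its union followed by $N\cap Z$. By genericity $q$ is continuous, and
\[
S(q)=\bigcup_nS(q_n)\cup(Y\cap\{\delta\})
\]
is disjoint from $e$. So $S(q)$ does not include $C_\delta$. It includes no $C_\gamma$ with $\gamma<\delta$, since some $S(q_n)$ would then do so. It includes no $C_\gamma$ with $\gamma>\delta$, since $S(q)\subseteq\delta+1$. Hence $q$ is a condition. We shall also arrange that for each $i<\eta$ some $q_n$ is totally generic for $N_i$.

Suppose that $\eta$ is not a limit. If $\eta=0$, let $q_0=p$. Otherwise use the induction hypothesis and elementarity to find $q_0\in N$ as required for $(N_i)_{i<\eta}$ and $e\cap\delta$. Extend $q_0$ by one entry $X\in N$ with $e\cap\delta\subseteq\delta(X)$. All further extensions in $N$ avoid $e$, so we may continue with any $N$-generic sequence.

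Suppose that $\eta$ is a limit, and let $i_0<i_1<\cdots$ be cofinal in $\eta$. Apply the induction hypothesis successively to $(N_i)_{i\leq i_0}$, to $(N_i)_{i_0<i\leq i_1}$, and so on. Only $e\cap\delta(N_{i_n+1})$ matters at step $n$, so by elementarity we can take $q_n\in N_{i_n+1}$. Every dense set in $N$ lies in some $N_{i_n}$, so the sequence is as required.

(2) Let $N$ be safe and $p\in P\cap N$. The case $\eta=0$ above gives $p'\leq p$ in $N$ such that every $N$-generic sequence below $p'$ has a lower bound. Hence $P$ adds no $\omega$-sequences of ordinals.

Let $T$ be a Suslin tree and $\dot A$ a name for a maximal antichain of $T$, with $T,\dot A\in N$. For $r\in P\cap N$, consider the nodes which some extension of $r$ forces to lie above a member of $\dot A$. They form a dense open subset of $T$ belonging to $N$. As $T$ is Suslin, every node $t$ of height $\delta(N)$ has a predecessor in this set. So some extension of $r$ in $N$ forces $t$ to lie strictly above a member of $\dot A$. There are only countably many such $t$, and one $N$-generic sequence below $p'$ can handle them all. Its lower bound forces $\dot A\subseteq T\cap N$. Thus $T$ remains Suslin.

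Finally, the union of the generic filter is a continuous $\omega_1$-sequence with union $Z$. Its range is the desired club.
\end{proof}

\subsection{Classes which are not twins}

\begin{proof}[Proof of Theorem \ref{nontwins}]
Assume both axioms. Up to symmetry there are four cases. In each of them we apply Lemma \ref{res} once to each class.

\emph{The indices $\rho$ of $\Gamma$ and $\rho'$ of $\Gamma'$ satisfy $\rho<\rho'$.} Let $\sigma=\rho\cdot\omega\leq\rho'$. Members of $\Gamma'$ are $\sigma$-semiproper. So by Lemma \ref{add}(2) and $\BCFA(\Gamma')$, some $\sigma$-ladder system $\vec C$ guesses along $S=[\omega_1]^{\aleph_0}$. Nonempty final segments of its ladders have order type $\sigma>\rho+1$. Hence all chains of length at most $\rho$ with the parameters in their first model are safe. By Lemma \ref{kill} we have $P(\vec C,S)\in\Gamma$. Then $\BCFA(\Gamma)$ yields a club of $\omega_1$ which includes no $C_\delta$, a contradiction.

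\emph{The definition of $\Gamma$ involves $\STP$ and that of the standard class $\Gamma'$ does not.} A countably closed forcing adds a Suslin tree, which stays Suslin in all further $\Gamma$-extensions. So there is a Suslin tree, which we may take to be normal. As a forcing it is c.c.c.\ and adds no reals, so it lies in $\Gamma'$. It therefore has an uncountable branch, a contradiction.

\emph{The definition of $\Gamma$ involves $\BD$ and that of the standard class $\Gamma'$ does not.} After forcing $\CH$ by a countably closed forcing, the reals of the resulting model are dominating in all further $\Gamma$-extensions. So there is a dominating family of size $\aleph_1$. But Cohen forcing lies in $\Gamma'$, so there is no such family.

\emph{The class $\Gamma'$ is $\Scond$.} Once $\CH$ has been forced it holds in all further $\Gamma'$-extensions, so $\CH$ holds. But random forcing lies in $\Gamma$, so every $\omega_1$-sequence of reals omits a real.
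\end{proof}

\section{Twins and large cardinal assumptions}

Throughout this section $\Gamma\subseteq\Gamma'$ are twins of index $\rho$, and `short' means $\rho$-short. Put $\sigma=\rho$ if $\rho$ is countable, and $\sigma=1$ if $\rho=\omega_1$. Members of $\Gamma$ are then $\sigma$-proper.

\subsection{Extending chains}

An \emph{extension} of a chain $(N_i)_{i\leq\eta}$ in $H_\chi$ is a chain $(N'_i)_{i\leq\eta}$ in $H_\chi$ with $N_i\sqsubseteq N'_i$ for all $i$.

\begin{lemma}\label{extend}
Let $\cN=(N_i)_{i\leq\eta}$ be a chain in $H_\chi$ with $\theta\in N_0$. Suppose that $\cN$ has no $\theta$-maximal extension. Then:
\begin{enumerate}
\item for every $\nu<\omega_1$, $\cN$ has an extension whose last model $M$ satisfies $\ot(M\cap\theta)>\nu$;
\item $0^\sharp$ exists.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that every countable addable $B\subseteq\theta$ gives an extension $\cN^B=(N'_i)_{i\leq\eta}$ with last model $N_\eta[B]$. If $\eta$ is not a limit, change only the last model. Otherwise write $B$ as the union of finite sets $\emptyset=s_0\subseteq s_1\subseteq\cdots$. Choose non-limit ordinals $0=i_0<i_1<\cdots$, cofinal in $\eta$, such that $N_i\sqsubseteq N_i[s_n]$ whenever $i\geq i_n$. Put
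\[
N'_i=N_i[s_n]\qquad\text{for }i_n\leq i<i_{n+1}.
\]
This sequence is continuous and has union $N_\eta[B]$. For $i_n\leq i<i_{n+1}$, the sequence $(N'_j)_{j\leq i}$ is definable from $\theta$, $(N_j)_{j\leq i}$ and the finitely many $s_m,i_m$ with $m\leq n$. So it belongs to $N'_{i+1}$.

By assumption $\cN^B$ is not $\theta$-maximal. Pick $\beta\in\theta\setminus N_\eta[B]$ with $\{\beta\}$ addable to $\cN^B$. For finite $s\subseteq B$ we have $N_i[s\cup\{\beta\}]\subseteq N'_i[\{\beta\}]$ for all $i$ near $\eta$. So $B\cup\{\beta\}$ is addable to $\cN$. Increasing unions of addable sets are addable, and hence there is an uncountable addable set $B^*$.

For (1), use $\cN^B$ where $B$ is the initial segment of $B^*$ of order type $\nu+1$. For (2), note that $M=N_\eta[B^*]\prec H_\chi$ contains uncountably many ordinals, while $M\cap\omega_1$ is countable. Inverting the collapse of $M\cap L_\chi$ gives an elementary embedding $L_\alpha\to L_\chi$ with critical point below $|\alpha|$. By Kunen's theorem $0^\sharp$ exists; see \cite[Theorem 21.1]{Kan}.
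\end{proof}

\begin{lemma}\label{semi}
Let $\vec C$ be a $\sigma$-ladder system and $S\subseteq[Z]^{\aleph_0}$. Suppose that there is $x$ with the following property for all large $\chi$: every chain in $H_\chi$ of short length $\eta$ with $x,\eta\in N_0$ has an extension whose last model $M$ satisfies $M\cap Z\notin S$. Then $P(\vec C,S)\in\Gamma'$, and the conclusions of Lemma \ref{kill}(2) hold.
\end{lemma}

\begin{proof}
The case $\eta=0$ shows that the complement of $S$ is cofinal and that Lemma \ref{kill}(2) applies. It remains to prove $\rho$-semiproperness. Fix a large $\chi$ and $\chi'>|H_\chi|$. Call an ordinal \emph{good} if it has the form $j+\eta$, where $j$ is not a limit and $\eta$ is short.

\begin{claim}
Let $(N_i)_{i\leq\zeta}$ be a chain in $H_{\chi'}$ with $x,\zeta,H_\chi,Z,S,\vec C\in N_0$. There is a chain $(M_i)_{i\leq\zeta}$ in $H_\chi$ such that $N_i\cap H_\chi\sqsubseteq M_i$ for all $i$, and $M_i\cap Z\notin S$ for all good $i$.
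\end{claim}

\begin{proof}
We use induction on $\zeta$. If $\zeta=j+\eta$ is good, apply the hypothesis to the final segment $(N_i)_{j\leq i\leq\zeta}$ and leave the earlier models unchanged. The result is again a chain. So in this case we may assume $N_\zeta\cap Z\notin S$. In all cases put $M_\zeta=N_\zeta\cap H_\chi$.

If $\zeta>0$, cut $(N_i)_{i<\zeta}$ into consecutive pieces, each with a last model. Use one piece if $\zeta$ is a successor and $\omega$ pieces if it is a limit. Each piece is a chain of length less than $\zeta$, and good positions remain good when the piece is renumbered from $0$. By the induction hypothesis and elementarity, for the piece ending with $N_k$ there is a chain as required which belongs to $N_{k+1}$.

Concatenate these chains. The part up to such a position $k$ belongs to $N_{k+1}\cap H_\chi\subseteq M_{k+1}$. Moreover $N_i\cap H_\chi\subseteq M_i\subseteq M_\zeta$, which gives continuity at $\zeta$ when $\zeta$ is a limit. So $(M_i)_{i\leq\zeta}$ is a chain.
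\end{proof}

Apply the claim with $\zeta=\rho$ if $\rho$ is countable, and with an arbitrary countable $\zeta$ otherwise. We check that $(M_i)_{i\leq\zeta}$ is safe. If $\rho$ is $1$ or $\omega_1$, all positions are good and $Y=\emptyset$. Otherwise let $\pi$ be the least ordinal which is not short. A position which is not good is a multiple of $\pi$. Since $\pi\cdot\rho>\rho$, the largest $\xi$ with $\pi\cdot\xi\leq\rho$ is less than $\rho$. So $\ot(Y)\leq\xi+1<\rho$, whereas nonempty final segments of ladders have order type $\rho$.

By Lemma \ref{kill}(1), every condition in $N_0$ has an extension which is generic for all $M_i$. Every name in $N_i$ for a countable ordinal is equivalent to one in $N_i\cap H_\chi\sqsubseteq M_i$. So this extension is semigeneric for all $N_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twins}(1)]
Assume both axioms. By Lemmas \ref{add}(1) and \ref{res}, $\BCFA(\Gamma)$ gives $f:\omega_1\to\omega_1$ and a $\sigma$-ladder system $\vec C$ such that
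\begin{equation}\label{guess}
\vec C\text{ guesses along }([\alpha]^{\aleph_0})_{f,\alpha}\text{ whenever }\omega_1\leq\alpha<\omega_2.
\end{equation}
Let $\theta$ witness the failure of $\Max_\rho$. For each short $\eta$ choose $\chi_\eta>\theta$ and $x_\eta\in H_{\chi_\eta}$ such that no $\theta$-maximal chain of length $\eta$ in $H_{\chi_\eta}$ has $x_\eta$ in its first model. Let $x$ consist of $\theta$ and the sequence of all pairs $(H_{\chi_\eta},x_\eta)$.

Let $\chi$ be large, and consider a chain in $H_\chi$ of short length $\eta$ with $x,\eta\in N_0$. Its trace on $H_{\chi_\eta}$ is a chain with $x_\eta$ in its first model. So it is not $\theta$-maximal, and the same applies to its extensions. By Lemma \ref{extend}(1), it has an extension whose last model $M$ satisfies $\ot(M\cap\theta)>f(\delta(M))$.

Thus Lemma \ref{semi} applies to $S=([\theta]^{\aleph_0})_{f,\theta}$, and $P(\vec C,S)\in\Gamma'$. This poset forces the negation of \eqref{guess}, which is $\Sigma_1$ over $H_{\omega_2}$ in $\omega_1$, $f$ and $\vec C$. This contradicts $\BCFA(\Gamma')$, by Lemma \ref{res}.
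\end{proof}

\subsection{When semiproper forcings are proper}

\begin{lemma}\label{generic}
Let $Q$ be a poset of size at most $\theta$. Let $(N_i)_{i\leq\eta}$ be a $\theta$-maximal chain in a large $H_\chi$ with $Q\in N_0$. If $q$ is semigeneric for all $N_i$, then it is generic for $N_\eta$.
\end{lemma}

\begin{proof}
Fix an enumeration $(q_\beta)_{\beta<\theta}$ of $Q$ in $N_0$. Let $G$ be generic with $q\in G$, and let $D\in N_\eta$ be dense. Let $\beta$ be least such that $q_\beta\in D\cap G$. For all $i$ near $\eta$ we have $D\in N_i$, and hence $\beta\in N_i[G]$. For these $i$,
\[
N_i[\{\beta\}]\cap\omega_1\subseteq N_i[G]\cap\omega_1=N_i\cap\omega_1.
\]
So $\{\beta\}$ is addable in $V$. By maximality $\beta\in N_\eta$, and $q_\beta\in D\cap G\cap N_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twins}(2)]
Let $Q$ be $\rho$-semiproper and $\theta=|Q|+\aleph_1$. Let $\eta$ be given by $\Max_\rho$ for $\theta$. Fix a large $\chi$, a well-ordering $\lhd$ of $H_\chi$, and $\chi'>|H_\chi|$. Let $\zeta=\rho$ if $\rho$ is countable, and let $\zeta$ be any countably infinite ordinal otherwise. Let $(N_i)_{i\leq\zeta}$ be a chain in $H_{\chi'}$ with $Q,\theta,\eta,\lhd\in N_0$, and let $p\in Q\cap N_0$. Put $K_i=N_i\cap H_\chi$.

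We refine $(K_i)_{i\leq\zeta}$ by recursion on $i$. Nothing is inserted immediately before $K_i$ when $i$ is a limit. Suppose that $i$ is not a limit, and let $s$ be the sequence built so far. It is empty or ends with $K_{i-1}$. Between $s$ and $K_i$ insert the concatenation of the $\lhd$-least sequence $(c_n)_{n<\omega}$ such that:
\begin{itemize}
\item each $c_n\in K_i$ is a $\theta$-maximal chain of length $\eta$ in $H_\chi$;
\item the first model of $c_n$ contains $Q$, $p$, $s$ and $c_0,\dots,c_{n-1}$;
\item the union of all models occurring in the $c_n$ is $K_i$.
\end{itemize}
Such a sequence exists. Indeed, $s$ is definable in $H_{\chi'}$ from $(K_j)_{j<i}$ and parameters in $N_0$, so $s\in K_i$. By $\Max_\rho$ and elementarity, every element of $K_i$ lies in the first model of a suitable chain which belongs to $K_i$.

The refined sequence is a chain, with $K_i$ in position $(\eta+1)\cdot\omega\cdot(1+i)$. If $\rho$ is countable, its length is
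\[
(\eta+1)\cdot\omega\cdot\rho=(\eta+1)\cdot\rho=\rho.
\]
The first equality uses $\rho\geq\omega^\omega$. The second uses that $\eta$ is short and $2\cdot\rho=\rho$. If $\rho=\omega_1$, the length is countable. In either case some $q\leq p$ is semigeneric for the whole refined chain.

By Lemma \ref{generic}, $q$ is generic for the last model of every inserted chain. Each $K_i$ is a union of such models, so $q$ is generic for $K_i$, and hence for $N_i$. This proves $\rho\text{-}\SP=\rho\text{-}\PR$.

Next we show that a $\rho$-proper $Q$ preserves $\Max_\rho$. Given $\theta$, take $\eta$ as in $V$. Given $p\in Q$ and a name $\dot x$, take a $\theta$-maximal chain $(N_i)_{i\leq\eta}$ in a large $H_\chi$ with $Q,p,\dot x\in N_0$. As $\eta\leq\rho$, some $q\leq p$ is generic for all $N_i$. If $G$ is generic and $q\in G$, the models $N_i[G]$ have the same ordinals as the $N_i$ and contain all their functions. So $(N_i[G])_{i\leq\eta}$ is a $\theta$-maximal chain with $\dot x^G$ in its first model. Smaller values of $\chi$ are handled by taking traces.

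It follows that $\Gamma=\Gamma'$ in every $\Gamma'$-extension. The two category forcings thus have the same conditions and the same order, and the two axioms are equivalent.
\end{proof}

\subsection{Twins of index less than $\omega^\omega$}\label{small}

\begin{proof}[Proof of Theorem \ref{twins}(3)]
Assume both axioms. A countably closed collapse makes the universe equal to $L[a]$ for some $a\subseteq\omega_1$. Let $\bB$ be this collapse followed by $\mathbb A_\rho$. Take $W$ and $K$ from Lemma \ref{res} for $\Gamma$ and $\bB$. Then $H_{\omega_2}^W$ satisfies the following statements about $a$ and the generic $f$ and $\vec C$.
\begin{enumerate}
\item[(i)] $L[a]$ computes $\omega_1$ correctly, and every set lies in a set-generic extension of $L[a]$.
\item[(ii)] If $Z,S\in L[a]$, $S\subseteq[Z]^{\aleph_0}$ is stationary in $L[a]$, and $\alpha\subseteq Z$ is an uncountable ordinal, then $\vec C$ guesses along $S_{f,\alpha}$.
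\end{enumerate}
For (i), note that $W\subseteq V[K]$ is a set-generic extension of $L[a]$. So each element of $H_{\omega_2}^W$ has the required property in $V[K]$, and hence in $H_{\omega_2}^W$. Statement (ii) follows from Lemma \ref{add}(1). Here we use that the $L[a]$ of $H_{\omega_2}$ is $L[a]\cap H_{\omega_2}$, by condensation, so that it agrees with $L[a]$ about stationarity.

By elementarity there are $a\subseteq\omega_1$, $f$ and a $\rho$-ladder system $\vec C$ in $V$ for which $H_{\omega_2}^V$ satisfies (i) and (ii). From now on the letters refer to these objects. Since (i) also holds in $V[K]$, the set $A$ lies in a set-generic extension of $L[a]$. By the intermediate model theorem \cite[Lemma 15.43]{Jech}, $V=L[a][G]$ for a generic filter $G$ on some $Q\in L[a]$.

Choose a cardinal $\mu\geq|Q|+\aleph_1$ such that all nice $Q$-names for countable ordinals in $L[a]$ belong to $L_\mu[a]$. Put $\theta=\mu^+$ and $Z=L_{\theta^+}[a]$. In $L[a]$, let $S$ be the set of those $X\in[Z]^{\aleph_0}$ for which there is $\beta\in\theta\setminus X$ such that
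\[
F(\beta)\in X\quad\text{for all }F:\theta\to L_\mu[a]\text{ in }X.
\]
This set is stationary in $L[a]$. Indeed, given an algebra on $Z$, take a subalgebra $Z_0$ of size $\mu$ including $L_\mu[a]$, and take $\beta\in\theta\setminus Z_0$. Club many countable subsets of $Z_0$ are subalgebras closed under $F\mapsto F(\beta)$ for $F:\theta\to L_\mu[a]$.

We claim that $N\cap Z\notin S$ whenever $N\prec H_\chi$ is $\theta$-maximal in $V$ and contains $a,Q,G,\mu,Z$. Suppose that $\beta$ witnesses the contrary. By maximality there is $F:\theta\to\omega_1$ in $N$ with $F(\beta)\notin N$. There is a function $F^*:\theta\to L_\mu[a]$ in $Z$ such that each $F^*(\xi)$ is a name whose value under $G$ is $F(\xi)$. By elementarity we can take $F^*\in N$. Then $F^*(\beta)\in N$, so $F(\beta)\in N$, a contradiction.

Now let $N\prec H_\chi$ be any countable model containing these parameters. By Lemma \ref{extend}(1), it has an extension $M$ which is $\theta$-maximal or satisfies $\ot(M\cap\theta)>f(\delta(M))$. In both cases $M\cap Z\notin S_{f,\theta}$. Since $\rho<\omega^\omega$, a chain of short length is finite, and we can extend its last model in this way. By Lemma \ref{semi}, $P(\vec C,S_{f,\theta})\in\Gamma'$. This poset forces that (ii) fails in the $H_{\omega_2}$ of every further $\Gamma'$-extension. By Lemma \ref{res}, (ii) fails in $H_{\omega_2}^V$, a contradiction.
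\end{proof}

\subsection{The measurable cardinal is optimal}

\begin{proof}[Proof of Theorem \ref{strength}]
(1) Let $U$ be a measure on $\kappa$, and let $(N_i)_{i\leq\eta}$ be a chain with $U\in N_0$. Pick $\beta\in\bigcap(U\cap N_\eta)$. Then $\beta\notin N_\eta$. Every $F:\kappa\to\omega_1$ in $N_i$ is constant on a member of $U\cap N_i$, so $F(\beta)\in N_i$. Thus the chain is not $\kappa$-maximal.

(2) By Lemma \ref{extend}(2), every countable $N\prec H_\chi$ containing $\theta$ has a $\theta$-maximal extension. So $\Max_\rho$ holds with $\eta=0$.

(3) We again show that $\eta=0$ works. Otherwise let $(\theta,\chi,x)\in V_\kappa$ be the least counterexample in the canonical well-ordering of $L[U]$. Let
\[
\mathfrak A=(L_{\kappa^{++}}[U],\in,U),
\]
whose universe is $H_{\kappa^{++}}$. Let $N\prec\mathfrak A$ consist of the elements definable without parameters. Then $\theta,\chi,x\in N$. So $N\cap H_\chi$ is not $\theta$-maximal, and neither is $N$. Pick $\beta\in\theta\setminus N$ with $N\sqsubseteq N'=N[\{\beta\}]$.

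Let $M$ and $M'$ be the transitive collapses of $N$ and $N'$. They have the same $\omega_1$, say $\delta$. We use the following part of Kunen's theory of iterated ultrapowers \cite[\S\S19--20]{Kan}. Both structures are iterable, because they embed into $\mathfrak A$. Their $\omega_1$-th iterates have the form $L_\gamma[\mathcal C]$ and $L_{\gamma'}[\mathcal C]$, with measures induced by the club filter $\mathcal C$ on $\omega_1$. The iteration maps fix all ordinals below the respective measurable cardinals. In particular, both iterates have $\delta$ as their $\omega_1$.

Suppose that $\gamma\neq\gamma'$. Then the shorter iterate is an element of the longer one, which satisfies $\ZFC$ without Power Set. The longer iterate can therefore form the transitive collapse of the set of definable elements of the shorter one, and it sees that this collapse is countable. The collapse is $M$, because $M$ is pointwise definable and has the same theory. As $\delta\in M$, the longer iterate sees that $\delta$ is countable, a contradiction.

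So the two iterates are equal. Since $\theta$ is definable in $\mathfrak A$ and $\theta<\kappa$, it collapses to the same ordinal $\bar\theta$ in $M$ and in $M'$. Let $\bar\beta<\bar\theta$ be the image of $\beta$ in $M'$. This ordinal belongs to $M$, so some formula without parameters defines it there. Both iteration maps fix $\bar\beta$. Hence the same formula defines $\bar\beta$ in the common iterate, and therefore in $M'$. It then defines $\beta$ in $\mathfrak A$. So $\beta\in N$, a contradiction.
\end{proof}

\end{document}
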